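\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dH}{\delta^{\mathrm H}}
\newcommand{\dJS}{\delta^{\mathrm{JS}}}

\title{The best guaranteed improvement on the usual estimator of a normal mean
with unknown covariance when $p$ exceeds $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-variate normal mean is to be estimated under invariant quadratic loss from
an observation $X$ and an independent Wishart matrix with $n<p$ degrees of
freedom. Ch\'etelat and Wells improved on $X$ by means of the Moore--Penrose
inverse. We extend their theorem to sums of shrinkage terms over nested
subspaces, and we determine how much improvement can be guaranteed when the
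covariance is arbitrary. Let $H_j$ be the harmonic mean of
$p-j,p-j+2,\ldots,p+j$. One of the new estimators dominates $X$ and has risk
exactly $H_{n-2}$ at the origin for every covariance matrix, while no minimax
estimator can guarantee less than $H_n$. The resulting risk reduction is of order
$n^2/p$ and is asymptotically optimal, constant included. Moore--Penrose
estimators can guarantee at most $n/(p-n)$. A second estimator attains the
optimum and also retains, asymptotically and at every parameter value, the whole
risk reduction of the Moore--Penrose James--Stein estimator. Finally, $X$ is
inadmissible if and only if $\min(n,p)\ge3$.
\end{abstract}

\section{Introduction}

Let $X\sim N_p(\theta,\Sigma)$ and $S\sim\mathrm{Wishart}_p(n,\Sigma)$ be
independent, where $\theta$ and the positive definite matrix $\Sigma$ are
unknown. An estimator $\delta$ of $\theta$ is judged by the loss
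\[
L(\delta)=(\delta-\theta)'\Sigma^{-1}(\delta-\theta).
\]
This is the canonical form of a normal sample of size $n+1$. The estimator $X$ is
minimax with constant risk $p$. We call
\[
\Gamma(\delta;\theta,\Sigma)=p-E_{\theta,\Sigma}L(\delta)
\]
the \emph{gain} of $\delta$. Thus $\delta$ is minimax exactly when its gain is
never negative.

For $3\le p\le n$, estimators dominating $X$ go back to James and Stein (1961);
see also Berger et al.\ (1977), Gleser (1986) and Fourdrinier, Strawderman and
Wells (2003). For $p>n$ the matrix $S$ is singular. Ch\'etelat and Wells (2012)
treated both cases through the Moore--Penrose inverse $S^+$. With
$m=\min(n,p)\ge3$, their main theorem states that the Baranchik (1970) type
estimator
\begin{equation}\label{CW}
X-\frac{r(X'S^+X)}{X'S^+X}\,SS^+X
\end{equation}
has risk at most $p$ if $r$ is nondecreasing, has a bounded derivative and
satisfies
\begin{equation}\label{CWbound}
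0\le r\le\frac{2(m-2)}{n+p-2m+3}.
\end{equation}
For $p>n$ the best constant is $r=(n-2)/(p-n+3)$, and we denote the corresponding
estimator by $\dJS$. Tsukuma and Kubokawa (2015) extended the theory to mean
matrices and proved that taking a positive part is an improvement. Foroushani and
Nkurunziza (2023a, 2023b) pointed out an error in a moment bound of the original
proof, revised that argument, and gave another matrix extension. For a mean
vector, the estimators in these papers remain of the form (\ref{CW}). Wang et
al.\ (2014) and Bodnar, Okhrin and Parolya (2019) study linear shrinkage rules in
high dimension, but their justification is asymptotic rather than domination over
all $(\theta,\Sigma)$.

These results leave two questions open. The first is how large a gain is
possible. A gain cannot be bounded away from zero over all $\theta$, so we
consider the point toward which one shrinks and ask for a guarantee that holds
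for every covariance:
\[
\mathcal G(\delta)=\inf_\Sigma\Gamma(\delta;0,\Sigma),\qquad
\mathcal G^*=\sup\{\mathcal G(\delta):\delta\text{ minimax}\}.
\]
We show that $\mathcal G(\delta)\le n/(p-n)$ for every estimator (\ref{CW}). When
$p=2n$ this is one unit out of a risk of $p$. We then enlarge the dominating
class and find in it an estimator with $\mathcal G(\delta)\sim\mathcal G^*$. When
$p=2n$ and $n$ is large, it saves about $9\%$ of the risk for every $\Sigma$. The
second question is whether the condition $m\ge3$ is needed, or only reflects the
form of (\ref{CW}). We prove that it is needed: with three or fewer observations
the sample mean is admissible in every dimension.

Several of our tools have a history. Sums of James--Stein rules over nested
blocks of coordinates were used by Bhattacharya (1966) for weighted losses with
known covariance structure. Compressing a singular $S$ before inverting it
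appears in Lopes, Jacob and Wainwright (2011) for testing, and in Marzetta, Tucci
and Simon (2011) for covariance estimation. Our risk identity rests on Stein
(1981) and on a form of the Stein--Haff identity [Haff (1979); see Konno (2009)
for the singular case]. The lower bound is a Hunt--Stein argument for the
triangular group [Kiefer (1957)], a group used in covariance estimation by James
and Stein (1961) and, for singular $S$, by Tsukuma (2016). The combined estimator
of Theorem~\ref{hybrid} is in the spirit of George (1986) and Leung and Barron
(2006).

Section~\ref{main} contains the main results and Section~\ref{tech} the
supporting arguments. Section~\ref{num} gives numerical values of the bounds, and
Section~\ref{comments} closes with some comments.

Throughout, $\lambda=\theta'\Sigma^{-1}\theta$. A prime denotes transposition,
$\dot r$ is the derivative of $r$, and $|\cdot|$ is the Euclidean (Frobenius)
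norm. We write $k\vee l$ and $k\wedge l$ for the maximum and minimum.

\section{Main results}\label{main}

Write $S=Y'Y$, where the $n$ rows of $Y$ are independent $N_p(0,\Sigma)$ vectors.
The estimators we construct depend only on $(X,S)$. Our impossibility results
cover all measurable functions of $(X,Y)$.

Call $P$ a \emph{projection of order $k$} if it is an orthogonal projection
matrix of rank $k$, it is a measurable function of $SS^+$, and $PSP$ has rank $k$
almost surely. Any nonrandom orthogonal projection of rank $k\le m$ qualifies,
and so does $SS^+$ with $k=m$. To such a projection we attach
\begin{equation}\label{aF}
a=Y(PSP)^+X\in\mathbb R^n,\qquad F=|a|^2=X'(PSP)^+X .
\end{equation}
Let $K$ be a nonempty subset of $\{3,\ldots,m\}$, and let $P_k$, $k\in K$, be
projections of order $k$ whose ranges increase with $k$. With $a_k,F_k$ as in
(\ref{aF}), consider
\begin{equation}\label{class}
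\delta=X-\sum_{k\in K}\frac{r_k(F_k)}{F_k}\,S(P_kSP_k)^+X
=X-Y'\sum_{k\in K}\frac{r_k(F_k)}{F_k}\,a_k .
\end{equation}
If $P_k$ selects the first $k$ coordinates, $F_k$ is their Hotelling statistic up
to a constant. The vector $S(P_kSP_k)^+X$ then keeps these coordinates of $X$ and
replaces the others by their regression predictions computed from $S$.

For constants $c_k\ge0$, $k\in K$, put
\begin{equation}\label{dl}
\nu_{kl}=n+p-k-l+3,\qquad
d_l=2(l-2)-\nu_{ll}c_l-2\sum_{k\in K,\,k<l}\nu_{kl}c_k .
\end{equation}

\begin{theorem}\label{dom}
Let $m\ge3$, and let each $r_k:(0,\infty)\to[0,c_k]$ be nondecreasing. Then the
estimator (\ref{class}) satisfies
\begin{equation}\label{gainbound}
\Gamma(\delta;\theta,\Sigma)\ge\sum_{l\in K}d_l\,E\biggl[\frac{r_l(F_l)}{F_l}\biggr],
\end{equation}
with equality if $r_k\equiv c_k$ for all $k$. In particular, $\delta$ is minimax
if $d_l\ge0$ for all $l\in K$. If in addition $d_l>0$ and $r_l\not\equiv0$ for
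some $l$, its risk is everywhere smaller than that of $X$.
\end{theorem}

\begin{proof}
Suppose first that each $r_k$ is smooth and is constant near $0$ and near
$\infty$. Write $r_k$ for $r_k(F_k)$ and let $b=\sum_kr_ka_k/F_k$.
Proposition~\ref{risk}, with weight $\pi=1$, gives
$\Gamma(\delta;\theta,\Sigma)=E[G]$, where
\begin{equation}\label{G}
G=2\sum_k(k-2)\frac{r_k}{F_k}-\sum_{k,l}\nu_{kl}\frac{r_kr_l}{F_{k\vee l}}
+4\sum_k\dot r_k\,(1+a_k'b).
\end{equation}
By Lemma~\ref{basic}(ii), $a_k'b\ge0$. So the last sum is nonnegative, and it
vanishes when the $r_k$ are constant. Grouping the double sum by its larger index
gives
\[
G\ge\sum_l\frac{r_l}{F_l}\biggl\{2(l-2)-\nu_{ll}r_l-2\sum_{k<l}\nu_{kl}r_k\biggr\}
\ge\sum_ld_l\frac{r_l}{F_l},
\]
because all $\nu_{kl}$ are positive. Both inequalities are equalities when
$r_k\equiv c_k$.

A general $r_k$ is the limit, at its continuity points, of nondecreasing
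functions of the above kind with values in $[0,c_k]$. The $F_k$ have no atoms,
and $|b|\le\sum_kc_kF_k^{-1/2}$. By Lemma~\ref{basic}(i) and dominated
convergence, both sides of (\ref{gainbound}) pass to the limit. The last
assertion holds because $F_l$ has unbounded support.
\end{proof}

Taking $K=\{m\}$ and $P_m=SS^+$ recovers the theorem of Ch\'etelat and Wells,
without its smoothness assumptions.

\begin{cor}
For $m\ge3$, the estimator (\ref{CW}) is minimax for every nondecreasing $r$
satisfying (\ref{CWbound}).
\end{cor}

The benefit of the larger class comes from using all the orders at once. For
$0\le j<p$ define
\[
H_j=\frac{j+1}{\sum_{i=0}^j(p-j+2i)^{-1}},\qquad \gamma_j=p-H_j .
\]
For $p>n\ge3$, fix nonrandom nested projections $P_3,\ldots,P_n$, for example
those on the leading coordinates, and set
\begin{equation}\label{dH}
\dH=X-\sum_{k=3}^n\frac{c_k}{F_k}\,S(P_kSP_k)^+X,\qquad
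c_k=\frac{2(k-2)H_{n-2}}{(n-1)(n+p-2k+2)(n+p-2k+4)} .
\end{equation}
For these constants we write
\[
D_k=c_kd_k,\qquad w_k=\frac{n-k+1}{k-2},\qquad \gamma=\gamma_{n-2}.
\]

\begin{theorem}\label{opt}
Let $p>n\ge3$.
\begin{enumerate}
\item[(i)] The estimator $\dH$ dominates $X$. For all $\theta$ and $\Sigma$,
\begin{equation}\label{Hgain}
\Gamma(\dH;0,\Sigma)=\gamma_{n-2}\ge\frac{n(n-2)}{4p},\qquad
\Gamma(\dH;\theta,\Sigma)\ge\frac{\gamma_{n-2}}{1+16\lambda/n}.
\end{equation}
\item[(ii)] Every estimator with bounded risk, and hence every minimax estimator,
has $\mathcal G(\delta)\le\gamma_n$. Consequently
$\gamma_{n-2}\le\mathcal G^*\le\gamma_n$.
\item[(iii)] If $\delta=X-\phi(X'S^+X)SS^+X$, where $\phi$ is continuous outside
a Lebesgue null set, then $\mathcal G(\delta)\le n/(p-n)$. Moreover,
$\mathcal G(\dJS)\le(n-2)/(p-n+3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{arith}(i), all $d_k$ are positive. Theorem~\ref{dom} and
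Lemma~\ref{basic}(iii) give
\[
\Gamma(\dH;\theta,\Sigma)=\sum_kD_kE[1/F_k]
\ge\sum_k\frac{D_kw_k}{1+\lambda/(k-2)},
\]
with equality at $\theta=0$. By Lemma~\ref{arith}(i) and (ii),
$\sum_kD_kw_k=\gamma\ge n(n-2)/(4p)$. Jensen's inequality with the probability
weights $D_kw_k/\gamma$, followed by Lemma~\ref{arith}(iii), gives the last bound
in (\ref{Hgain}). Part (ii) follows from Lemmas~\ref{range} and~\ref{HS}, and
part (iii) is Lemma~\ref{MP}.
\end{proof}

Part (iii) covers all the estimators (\ref{CW}) and their positive parts. For
$p\ge2n$, the guarantee of $\dH$ is therefore at least $(n-2)/8$ times that of
any of them. The gap in part (ii) is asymptotically negligible.

\begin{cor}\label{asym}
As $n\to\infty$, $\mathcal G(\dH)/\mathcal G^*\to1$ uniformly in $p>n$. If
$p/n\to\rho\in(1,\infty)$, then
\[
\frac{\mathcal G^*}{n}\to\rho-\frac{2}{\log\{(\rho+1)/(\rho-1)\}} .
\]
If $p/n\to\infty$, then $\mathcal G^*\sim n^2/(3p)$.
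\end{cor}

\begin{proof}
Let $\zeta_j$ be the average of $x^2/(p^2-x^2)$ over
$x\in\{-j,-j+2,\ldots,j\}$. Pairing $x$ with $-x$ gives $p/H_j=1+\zeta_j$, that
is,
\begin{equation}\label{zeta}
\gamma_j=\frac{p\,\zeta_j}{1+\zeta_j}.
\end{equation}
Put $z=2n^2/(p^2-n^2)$. Then $(n+1)\zeta_n=(n-1)\zeta_{n-2}+z$ and
$\zeta_{n-2}\le\zeta_n$, so
\[
\frac{\gamma_{n-2}}{\gamma_n}\ge\frac{\zeta_{n-2}}{\zeta_n}
\ge1-\frac{z}{(n+1)\zeta_n}.
\]
For $0\le i\le n/4$, the pair $x=\pm(n-2i)$ contributes at least
$z/\{4(1+2i)\}$ to $(n+1)\zeta_n$. Hence
$\gamma_{n-2}/\gamma_n\ge1-O(1/\log n)$, uniformly in $p$. The first limit now
follows by viewing $n/H_n$ as a Riemann sum for
$\frac12\int_{-1}^1(\rho+x)^{-1}dx$. The second follows from (\ref{zeta}), since
the average of $x^2$ is $j(j+2)/3$.
\end{proof}

The next result shows that the dimension condition in Theorem~\ref{dom} cannot be
relaxed for any class of estimators.

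\begin{theorem}\label{adm}
For all $n,p\ge1$, the estimator $X$ is admissible if and only if
$\min(n,p)\le2$.
\end{theorem}

For a well-conditioned $\Sigma$, the estimator $\dJS$ can gain more than $\dH$.
In large problems one need not choose between them.

\begin{theorem}\label{hybrid}
Let $p>n\ge3$, and suppose that
\[
\eta=\frac1{n-2}+\frac1{p-n+2}\le2^{-10}.
\]
The estimator $\delta^\dagger$ defined in (\ref{dagger}) dominates $X$, and for
all $\theta$ and $\Sigma$,
\[
\Gamma(\delta^\dagger;\theta,\Sigma)\ge(1-25\sqrt\eta\,)
\max\biggl\{\Gamma(\dJS;\theta,\Sigma),\ \frac{\gamma_{n-2}}{1+16\lambda/n}\biggr\}.
\]
\end{theorem}

Thus, as $n$ and $p-n$ tend to infinity, $\delta^\dagger$ keeps a fraction
$1-o(1)$ of the gain of $\dJS$ at every parameter value, while
$\mathcal G(\delta^\dagger)\sim\mathcal G^*$. Theorems~\ref{adm}
and~\ref{hybrid} are proved at the end of the next section.

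\section{Technical results and proofs}\label{tech}

If $\Sigma=CC'$, we can write $X=\theta+CZ$ and $Y=WC'$, where $Z$ and $W$ have
independent standard normal entries. For any $b\in\mathbb R^n$,
\begin{equation}\label{white}
L(X-Y'b)=|Z-W'b|^2 .
\end{equation}
We put $M=Y\Sigma^{-1}Y'=WW'$. We also use a classical fact [Muirhead (1982),
Theorem 3.2.12]: if $V\sim\mathrm{Wishart}_k(n,\Psi)$ with $k\le n$, and $x\ne0$
is independent of $V$, then
\begin{equation}\label{hot}
x'\Psi^{-1}x\big/x'V^{-1}x\sim\chi^2_{n-k+1},\quad\text{independently of }x .
\end{equation}

\begin{lem}\label{basic}
Let $P$ be a projection of order $k\ge3$, with $a$ and $F$ as in (\ref{aF}).
\begin{enumerate}
\item[(i)] $E[(1+|W|^2)/F]<\infty$.
\item[(ii)] For nested projections, $a_k'a_l=F_{k\wedge l}$.
\item[(iii)] If $P$ is nonrandom, then $E[1/F]\ge(n-k+1)/(k-2+\lambda)$, with
equality at $\theta=0$. If also $k\le n-2$, then $E[F]\le(k+\lambda)/(n-k-1)$.
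\end{enumerate}
\end{lem}

\begin{proof}
Let the columns of $A$ be an orthonormal basis of the range of $P$, and put
$U=YA$. Then
\begin{equation}\label{aU}
a=U(U'U)^{-1}A'X,\qquad F=X'A(A'SA)^{-1}A'X .
\end{equation}
For $N\sim\mathrm{Poisson}(\mu/2)$ we have
$E[1/\chi^2_k(\mu)]=E[1/(k-2+2N)]$, which lies between $1/(k-2+\mu)$ and
$1/(k-2)$.

(i) Let $\sigma^2$ be the least eigenvalue of $\Sigma$. Given $Y$, the vector
$A'X$ is the sum of an $N_k(0,\sigma^2I)$ vector and an independent vector. Since
$F\ge|A'X|^2/\tr S$, we get $E[1/F\mid Y]\le\tr S/\sigma^2$. The claim follows.

(ii) By (\ref{aU}), $P_kY'a_k=P_kX$. For $k<l$ this gives $P_kY'(a_l-a_k)=0$. So
$a_l-a_k$ is orthogonal to the range of $YP_k$, which contains $a_k$.

(iii) By (\ref{hot}), $F$ is a ratio of independent $\chi^2_k(\mu)$ and
$\chi^2_{n-k+1}$ variables, where
$\mu=\theta'A(A'\Sigma A)^{-1}A'\theta\le\lambda$.
\end{proof}

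In the next two statements we fix a finite family of projections, not necessarily
nested, indexed by $j$ and of orders $k_j\ge3$. Functions $f$ and $\pi$ are
continuously differentiable functions of the vector $(F_j)$ on the positive
orthant, and $\partial_j=\partial/\partial F_j$. Put
$[f]=|f|+\sum_jF_j|\partial_jf|$.

\begin{lem}\label{ibp}
If $F_i[f]$ is bounded, then
\begin{equation}\label{ibp1}
E\bigl[f\,(X-\theta)'\Sigma^{-1}Y'a_i\bigr]
=E\Bigl[k_if+2\sum_j\partial_jf\;a_j'a_i\Bigr].
\end{equation}
If $F_iF_l[f]$ is bounded, then
\begin{equation}\label{ibp2}
E\bigl[f\,a_i'Ma_l\bigr]
=E\Bigl[(n+p-k_i-k_l-1)f\,a_i'a_l-2\sum_j\partial_jf\,(a_j'a_i)(a_j'a_l)\Bigr].
\end{equation}
\end{lem}

\begin{proof}
Fix $Y$. The field $X\mapsto fY'a_i$ is continuously differentiable off finitely
many subspaces of codimension at least three, so it is absolutely continuous
along almost every coordinate line. Its partial derivatives are bounded by a
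multiple, depending on $Y$, of $\sum_j1/F_j$. We have
$\operatorname{div}_X(Y'a_i)=\tr\{S(P_iSP_i)^+\}=k_i$ and $Y\nabla_XF_j=2a_j$.
Stein's (1981) identity therefore gives (\ref{ibp1}) conditionally on $Y$. Both
sides are integrable by Lemma~\ref{basic}(i).

For (\ref{ibp2}), let $B$ be an $n\times n$ matrix, and let $\partial_B$ denote
the derivative at $s=0$ along the flow $Y\mapsto e^{sB}Y$. The flow preserves the
row space of $Y$, and hence every $P_j$. Let $\Pi_j$ be the orthogonal projection
on the range of $YP_j$. Differentiating (\ref{aU}), with $\partial_BU=BU$, gives
\begin{equation}\label{flow}
\partial_Ba_j=(I-\Pi_j)Ba_j-\Pi_jB'a_j,\qquad \partial_BF_j=-2a_j'Ba_j .
\end{equation}
Let $g=f\,(a_i)_\alpha(a_l)_\beta$. By (\ref{flow}), $g$ and $\partial_Bg$ are
bounded by a multiple of $(F_iF_l)^{-1/2}$. So $g$, $gM$ and $\partial_Bg$ are
integrable.

Let $\varphi$ be the density of $Y$, so that $\partial_B\log\varphi=-\tr(BM)$.
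By a change of variables, for fixed $X$ the integral over $y$ of
$(g\varphi)(e^{sB}y)\,e^{sp\tr B}$ does not depend on $s$. For almost every $y$
this integrand is continuously differentiable in $s$. Integrating its derivative
over $0\le s\le1$ and applying Fubini's theorem yields
\[
E[g\tr(BM)]=E[p\,g\tr B+\partial_Bg].
\]
Take $B=e_\alpha e_\beta'$, write $\partial_{\alpha\beta}$ for $\partial_B$, and
sum over $\alpha$ and $\beta$. The left side becomes $E[fa_i'Ma_l]$, and the
first term on the right becomes $pE[fa_i'a_l]$. For the second term,
(\ref{flow}) and $\Pi_ja_j=a_j$ give
\begin{align*}
\sum_{\alpha,\beta}(\partial_{\alpha\beta}a_i)_\alpha(a_l)_\beta
&=(n-k_i-1)\,a_i'a_l,\\
\sum_{\alpha,\beta}(a_i)_\alpha(\partial_{\alpha\beta}a_l)_\beta
&=-k_l\,a_i'a_l,\\
\sum_{\alpha,\beta}(a_i)_\alpha(a_l)_\beta\,\partial_{\alpha\beta}F_j
&=-2(a_j'a_i)(a_j'a_l).
\end{align*}
Adding these contributions proves (\ref{ibp2}).
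\end{proof}

\begin{prop}\label{risk}
Suppose that the family contains a nested subfamily $(P_k)_{k\in K}$, indexed by
order. Let the $r_k$ be continuously differentiable, with $r_k(x)$ and
$x\dot r_k(x)$ bounded, and put $b=\sum_kr_k(F_k)a_k/F_k$. If $[\pi]$ is bounded,
then, with $G$ as in (\ref{G}),
\[
E\bigl[\pi\{L(X)-L(X-Y'b)\}\bigr]
=E\Bigl[\pi G+2\sum_j\partial_j\pi\,\{2a_j'b+(a_j'b)^2\}\Bigr].
\]
\end{prop}

\begin{proof}
We have $L(X)-L(X-Y'b)=2(X-\theta)'\Sigma^{-1}Y'b-b'Mb$. Put $\psi_k=r_k/F_k$, so
that $F_k\dot\psi_k=\dot r_k-\psi_k$. Applying (\ref{ibp1}) with $f=\pi\psi_k$
and summing over $k$ gives
\[
E[\pi(X-\theta)'\Sigma^{-1}Y'b]
=E\Bigl[\pi\sum_k\{(k-2)\psi_k+2\dot r_k\}+2\sum_j\partial_j\pi\;a_j'b\Bigr].
\]
Applying (\ref{ibp2}) with $f=\pi\psi_k\psi_l$ and summing over $k,l$ gives
\[
E[\pi b'Mb]=E\Bigl[\pi\sum_{k,l}(\nu_{kl}-4)\psi_k\psi_l\,a_k'a_l
-4\pi\sum_k(\dot r_k-\psi_k)\,a_k'b-2\sum_j\partial_j\pi\,(a_j'b)^2\Bigr].
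\]
The terms $-4\sum_{k,l}\psi_k\psi_la_k'a_l$ and $4\sum_k\psi_ka_k'b$ cancel.
Finally, $\psi_k\psi_la_k'a_l=r_kr_l/F_{k\vee l}$ by Lemma~\ref{basic}(ii).
\end{proof}

We turn to the constants in (\ref{dH}). Put $u_k=\max(n-k-1,0)/k$, and note that
$0\le u_k\le w_k$. Parts (iv) and (v) below are needed only for
Theorem~\ref{hybrid}.

\begin{lem}\label{arith}
Let $p>n\ge3$, with sums taken over $3\le k\le n$. Then:
\begin{enumerate}
\item[(i)] $0<d_k\le2(k-2)$ and $\sum_kD_kw_k=\gamma$;
\item[(ii)] $\gamma\ge n(n-2)/(4p)$;
\item[(iii)] $\sum_kD_kw_k/(k-2)\le16\gamma/n$;
\item[(iv)] $\sum_kD_kw_k^2\le4(n-2)^2/p$ if $n\ge4$;
\item[(v)] $\sum_kD_k(w_k-u_k)\le32\eta\gamma$, with $\eta$ as in
Theorem~\ref{hybrid}.
\end{enumerate}
\end{lem}

\begin{proof}
Put $i=k-2$, $N=n-1$ and $\alpha=n+p-1$, and define
\[
\mu_i=n+p-2i,\qquad \beta_i=\frac1{\mu_{i+1}}-\frac1{\mu_i}=\frac2{\mu_i\mu_{i+1}},
\qquad h_i=\sum_{j=1}^i\frac1{\mu_j},\qquad h=h_N .
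\]
Then $h=N/H_{n-2}\ge N/p$. For $1\le i\le N-1$ we have $c_k=i\beta_i/h$,
$w_k=(N-i)/i$ and $\nu_{i+2,j+2}=\alpha-i-j$.

(i) Summation by parts gives the two identities
\begin{align}
\sum_{j=1}^i\beta_j\,j(\alpha-i-j)&=i\,h_{i+1},\label{I}\\
\sum_{j=i+1}^{N-1}\beta_j\,(N-j)(\alpha-i-j)&=(N-i)(h-h_{i+1}).\label{II}
\end{align}
For (\ref{I}), note that $f(j)=j(\alpha-i-j)$ satisfies $f(0)=0$,
$f(j)-f(j-1)=\mu_j-i$ and $f(i)=i(\mu_{i+1}+1)$. For (\ref{II}), note that
$f(j)=(N-j)(\alpha-i-j)$ satisfies $f(N)=0$, $f(j-1)-f(j)=\mu_j+N-i$ and
$f(i+1)=(N-i-1)\mu_{i+1}$.

Since $\beta_i(\alpha-2i)=1/\mu_i+1/\mu_{i+1}$, identity (\ref{I}) gives
\[
d_k=i\,(2h-h_{i-1}-h_{i+1})/h\in(0,2i].
\]
Together, (\ref{I}) and (\ref{II}) give
$\sum_l\nu_{kl}c_lw_{k\vee l}=N-i=(k-2)w_k$. Therefore
\begin{align*}
\sum_kD_kw_k&=2\sum_k(k-2)c_kw_k-\sum_{k,l}\nu_{kl}c_kc_lw_{k\vee l}\\
&=\frac1h\sum_{i=1}^{N-1}\beta_i\,i(N-i)
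=\frac1h\sum_{i=1}^N\frac{p-\mu_i}{\mu_i}=p-H_{n-2}.
\end{align*}

(ii) We have $\zeta_{n-2}\ge n(n-2)/(3p^2)$, and this lower bound is at most
$1/3$. Now use (\ref{zeta}).

In the remaining parts we use the bound $D_k\le2i^2\beta_i/h$, which follows from
(i).

(iii) Since $\sum_i\beta_i(N-i)=h-N/\mu_1$ and $N/h\ge\mu_N$, the sum is at most
\[
2(1-\mu_N/\mu_1)=4(n-2)/(p+n-2).
\]
By (ii), this is at most $16\gamma/n$.

(iv) We have $\mu_i>\mu_{i+1}=p-n+2(N-i)$, so
$(N-i)/\mu_{i+1}\le(n-2)/(p+n-4)\le(n-2)/p$. Thus
$\beta_i(N-i)^2\le2(n-2)^2/p^2$. Summing and using $h\ge N/p$ gives the claim.

(v) We have $w_k-u_k\le2N/\{i(i+2)\}$. So the sum is at most
\[
\frac{4N}h\sum_i\beta_i\le4p\,\frac{2(n-2)}{\mu_1\mu_N}\le\frac{8n}{p-n+2}.
\]
Since $\eta=p/\{(n-2)(p-n+2)\}$, part (ii) shows that this is at most
$32\eta\gamma$.
\end{proof}

The next three lemmas limit what an estimator can achieve. In them $p>n\ge1$, and
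the subscripts $1$ and $2$ refer to the first $n$ and the last $p-n$ coordinates.
In particular, $Y=(Y_1,Y_2)$ and $W=(W_1,W_2)$, with $Y_1$ and $W_1$ square.

\begin{lem}\label{range}
If $\delta$ has bounded risk, then $\delta=X-Y'b$ almost everywhere for some
measurable $b=b(X,Y)\in\mathbb R^n$.
\end{lem}

\begin{proof}
Fix $\theta_1\in\mathbb R^n$ and $\varepsilon>0$. Let the $(p-n)\times n$ matrix
$B$ and the vector $\xi\in\mathbb R^{p-n}$ have independent standard normal
entries, independent of $(Z,W)$. Consider the random parameter
\[
\theta_2=\xi+B\theta_1,\qquad \Sigma=CC',\qquad
C=\begin{pmatrix}I&0\\B&\varepsilon I\end{pmatrix}.
\]
The data are then
\begin{equation}\label{mix}
X_1=\theta_1+Z_1,\quad Y_1=W_1,\quad X_2=\xi+BX_1+\varepsilon Z_2,\quad
Y_2=Y_1B'+\varepsilon W_2 .
\end{equation}
Let $\mathbb P_\varepsilon$ be their marginal law, which (\ref{mix}) also defines
for $\varepsilon=0$. Given $(X_1,Y_1)$ with $Y_1$ invertible, the pair
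$(X_2,Y_2)$ is centered Gaussian. Its covariance is continuous in $\varepsilon$
and is nonsingular even at $\varepsilon=0$. Hence $\mathbb P_0$ is equivalent to
Lebesgue measure, and $\mathbb P_\varepsilon\to\mathbb P_0$ in total variation by
Scheff\'e's lemma.

Put $g=\delta-X$. Because the risks of $\delta$ and $X$ are bounded,
\[
E[g'\Sigma^{-1}g]=E\bigl[|g_1|^2+\varepsilon^{-2}|g_2-Bg_1|^2\bigr]
\]
is bounded uniformly in $\varepsilon$. The statistic
$\Delta=g_2-Y_2'(Y_1')^{-1}g_1$ is a fixed function of the data, and under
(\ref{mix}) it satisfies
\[
\Delta=(g_2-Bg_1)-\varepsilon W_2'(W_1')^{-1}g_1 .
\]
So $\mathbb P_\varepsilon(|\Delta|>s)\to0$ for every $s>0$. Convergence in total
variation gives $\mathbb P_0(|\Delta|>s)=0$. Thus $\Delta=0$ almost everywhere,
and we may take $b=-(Y_1')^{-1}g_1$.
\end{proof}

\begin{lem}\label{HS}
For every measurable $b=b(X,Y)$, $\sup_\Sigma E_{0,\Sigma}L(X-Y'b)\ge H_n$.
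\end{lem}

\begin{proof}
Let $\mathcal T$ be the group of $p\times p$ upper triangular matrices with
positive diagonal. It is solvable and therefore has Reiter's property [Reiter
(1968), Chapter 8; Bondar and Milnes (1981)]. That is, there are probability
measures $\Pi_s$, $s=1,2,\ldots,$ on $\mathcal T$ with $\|g\Pi_s-\Pi_s\|\to0$ for
every $g\in\mathcal T$. Here $g\Pi_s$ is the left translate and $\|\cdot\|$ is
the total variation norm.

Let $\theta=0$ and $\Sigma=U'U$ with $U\sim\Pi_s$. The $(n+1)\times p$ matrix
obtained by stacking $X'$ on $Y$ equals $VU$, where $V$ has independent standard
normal entries and is independent of $U$. With $v=(1,-b')'$, the loss is
$v'VV'v$.

Write $V=QT$, with $Q$ orthogonal of size $n+1$ and $T$ upper trapezoidal with
positive diagonal. By Bartlett's decomposition, $Q$ is Haar distributed and
independent of $T$. The entries of $T$ are independent, with
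$T_{ii}^2\sim\chi^2_{n+2-i}$ and $T_{ij}\sim N(0,1)$ for $j>i$. Hence
\[
\Lambda:=E[TT']=\operatorname{diag}(p+n,\ p+n-2,\ \ldots,\ p-n).
\]

Let $J=(I_{n+1},0)$, and append the rows $(0,I)$ to $T$ to obtain
$\tilde T\in\mathcal T$ with $T=J\tilde T$. Let $f$ be an entry of $TT'-\Lambda$,
and let $\phi$ be measurable with $|\phi|\le1$. By independence,
$E[f\phi(JU)]=0$. Therefore
\[
\bigl|E[f\phi(TU)]\bigr|=\bigl|E[f\{\phi(J\tilde TU)-\phi(JU)\}]\bigr|
\le E\bigl[|f|\,\|\tilde T\Pi_s-\Pi_s\|\bigr].
\]
The right side does not depend on $\phi$ and tends to zero by dominated
convergence. So $M_s=E[TT'\mid TU]$ converges to $\Lambda$ in $L^1$.

The vector $v$ is a function of $(Q,TU)$, and $Q$ is independent of $(T,U)$. The
Bayes risk is therefore $E[v'QM_sQ'v]$. Let $q=Q'e_1$, which is uniform on the
unit sphere. Since $q'Q'v=1$, the Cauchy--Schwarz inequality gives
$v'Q\Lambda Q'v\ge1/(q'\Lambda^{-1}q)$. For $0<\varepsilon<1$, the event that
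$M_s-(1-\varepsilon)\Lambda$ is positive semidefinite is independent of $q$, and
its probability tends to one. Letting $s\to\infty$ and then $\varepsilon\to0$, we
find that the supremum of the risk is at least
\[
E\biggl[\frac1{q'\Lambda^{-1}q}\biggr]\ge\frac1{E[q'\Lambda^{-1}q]}
=\frac{n+1}{\tr\Lambda^{-1}}=H_n .\qedhere
\]
\end{proof}

\begin{lem}\label{MP}
The bounds in Theorem~\ref{opt}(iii) hold.
\end{lem}

\begin{proof}
Take $\theta=0$ and $\Sigma=\operatorname{diag}(I_n,\varepsilon^2I_{p-n})$. As
$\varepsilon\to0$, the vector $YS^+X=(YY')^{-1}YX$ converges almost surely to
$a_0=(W_1')^{-1}Z_1$. By (\ref{hot}), $F_0=|a_0|^2$ equals $|Z_1|^2/\chi^2_1$,
with independent numerator and denominator. Write $\phi$ for $\phi(F_0)$. By
(\ref{white}) and Fatou's lemma, the lower limit of the risk is at least
\begin{equation}\label{lim}
E|Z-\phi W'a_0|^2=E\bigl[(1-\phi)^2|Z_1|^2+(p-n)(1+\phi^2F_0)\bigr].
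\end{equation}
The variable $s=1/(1+F_0)$ has the $\mathrm{Beta}(1/2,n/2)$ law, and
$E[|Z_1|^2\mid s]=(n+1)(1-s)$. Condition on $s$, use $(1-\phi)^2\ge1-2\phi$, and
minimize over $\phi$. This shows that (\ref{lim}) is at least
\[
p-\frac{(n+1)^2}{p-n}E[s(1-s)]=p-\frac{n(n+1)}{(n+3)(p-n)}\ge p-\frac n{p-n}.
\]
For $\phi=c/F_0$ and $n\ge3$, the right side of (\ref{lim}) equals
$p-2c+c^2(p-n+3)/(n-2)$. Taking $c=(n-2)/(p-n+3)$ gives the bound for $\dJS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adm}]
If $m\ge3$, then $X$ is inadmissible by Theorem~\ref{dom}.

For the converse we use the theorem of Stein (1956) that $x\sim N_d(\mu,I)$ is
admissible under squared error loss when $d\le2$. It has the following
consequence.
\begin{quote}
$(*)$ Let $d\le2$, and let $\omega$ be independent of $x$, with a law not
depending on $\mu$. If $E|\hat\mu(x,\omega)-\mu|^2\le d$ for all $\mu$, then
$\hat\mu=x$ almost surely.
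\end{quote}
Indeed, by Jensen's inequality and the parallelogram law,
$E[(\hat\mu+x)/2\mid x]$ has risk at most $d-E|\hat\mu-x|^2/4$.

Suppose that $\delta$ has risk at most $p$ everywhere. If $p\le2$, apply $(*)$
with $\Sigma=I$ and $\omega=Y$ to get $\delta=X$ almost everywhere.

Now let $n\le2<p$. By Lemma~\ref{range}, $\delta=X-Y'b$. Under the mixture
(\ref{mix}), the loss is
\[
|\delta_1-\theta_1|^2+|Z_2-W_2'b|^2 .
\]
Condition on $(B,W,X)$. This fixes $W_2'b$ and reveals $Z_2$ only through
$\xi+\varepsilon Z_2$. So the conditional covariance of $Z_2$ is
$(1+\varepsilon^2)^{-1}I$, and the second term has expectation at least
$(p-n)/(1+\varepsilon^2)$. It follows that
\[
\int|\delta_1-\theta_1|^2\,d\mathbb P_\varepsilon\le n+(p-n)\varepsilon^2 .
\]
Truncate the integrand, let $\varepsilon\to0$, and remove the truncation. This
gives $\int|\delta_1-\theta_1|^2\,d\mathbb P_0\le n$ for every $\theta_1$.

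When $\varepsilon=0$, the data in (\ref{mix}) are a fixed function of
$X_1\sim N_n(\theta_1,I)$ and $\omega=(W_1,B,\xi)$. By $(*)$, $\delta_1=X_1$
almost surely under $\mathbb P_0$, and hence almost everywhere. Thus $Y_1'b=0$,
so $b=0$ and $\delta=X$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hybrid}]
Use the family consisting of $P_3,\ldots,P_n$ from (\ref{dH}) and $P_*=SS^+$. In
this proof the subscripts $1$ and $2$ refer to $\dH$ and $\dJS$. Put
$\kappa=p-n+3$ and
\[
b_1=\sum_k\frac{c_ka_k}{F_k},\quad G_1=\sum_k\frac{D_k}{F_k},\qquad
b_2=\frac{(n-2)a_*}{\kappa F_*},\quad G_2=\frac{(n-2)^2}{\kappa F_*}.
\]
Then $\dH=X-Y'b_1$ and $\dJS=X-Y'b_2$, and by Theorem~\ref{dom} their gains are
$E[G_1]$ and $E[G_2]$. Define
\[
\tilde\gamma=\sum_kD_ku_k,\qquad
T_1=\frac{\tilde\gamma^2}{\sum_kD_ku_k^2F_k},\qquad T_2=G_2 .
\]
The Cauchy--Schwarz inequality gives $T_1\le G_1$. Lemma~\ref{arith}(v) gives
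$\tilde\gamma\ge(1-32\eta)\gamma\ge\gamma/2$. With $\tau=1/(12\sqrt\eta)$ and
$t=1-66\tau\eta=1-5.5\sqrt\eta$, the estimator is
\begin{equation}\label{dagger}
\delta^\dagger=X-t\,Y'(\pi_1b_1+\pi_2b_2),\qquad
\pi_i=\frac{T_i^\tau}{T_1^\tau+T_2^\tau}.
\end{equation}

Put $\omega_{ij}=-\partial_j\log T_i$. Then $\omega_{ij}\ge0$,
$\sum_j\omega_{ij}F_j=1$, and
\[
\partial_j\pi_1=-\partial_j\pi_2=\tau\pi_1\pi_2(\omega_{2j}-\omega_{1j}).
\]
In particular, $[\pi_i]$ is bounded. Since $\nu_{kl}\ge\kappa$, the statistic
(\ref{G}) for the vector $tb_i$ is at least $tG_i+t(1-t)\kappa|b_i|^2$. By
convexity, $L(\delta^\dagger)\le\sum_i\pi_iL(X-tY'b_i)$. Proposition~\ref{risk}
therefore gives
\begin{equation}\label{hyb1}
\Gamma(\delta^\dagger;\theta,\Sigma)\ge
E\Bigl[\sum_i\pi_i\{tG_i+t(1-t)\kappa|b_i|^2\}-\mathcal E\Bigr],
\end{equation}
where
\[
\mathcal E=2\tau\pi_1\pi_2\sum_j(\omega_{1j}-\omega_{2j})
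\bigl[2t\,a_j'(b_1-b_2)+t^2\{(a_j'b_1)^2-(a_j'b_2)^2\}\bigr].
\]
Let $v_i=\sum_j\omega_{ij}a_j$. Using $(a_j'b_i)^2\le F_j|b_i|^2$, we get
\[
\mathcal E\le t\tau\pi_1\pi_2\bigl\{4|v_1-v_2|\,|b_1-b_2|+2|b_1|^2+2|b_2|^2\bigr\}.
\]
By the Cauchy--Schwarz inequality, $|v_i|^2\le\sum_j\omega_{ij}$. Parts (ii) and
(iv) of Lemma~\ref{arith} then give
\[
|v_1|^2\le\frac{T_1}{\tilde\gamma^2}\sum_kD_ku_k^2\le\frac{256\,p}{(n-2)^2}T_1,
\qquad |v_2|^2\le\frac{\kappa}{(n-2)^2}T_2 .
\]
Both $p/(n-2)^2$ and $\kappa/(n-2)^2$ are at most $\eta^2\kappa$. Hence
$|v_i|\le16\eta\sqrt{\kappa T_i}$, and
\[
4|v_1-v_2|\,|b_1-b_2|\le64\eta\sum_i(T_i+\kappa|b_i|^2).
\]
Since $\eta\kappa\ge1$ and $\pi_1\pi_2\le\pi_i$, we conclude that
\[
\mathcal E\le66\,t\tau\eta\sum_i\pi_i(T_i+\kappa|b_i|^2)
=t(1-t)\sum_i\pi_i(T_i+\kappa|b_i|^2).
\]
Insert this in (\ref{hyb1}) and use $G_i\ge T_i$. The gain is then at least
$t^2E[\pi_1T_1+\pi_2T_2]$. With $x=\min_iT_i/\max_iT_i$,
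\[
\frac{\pi_1T_1+\pi_2T_2}{\max_iT_i}\ge1-(1-x)x^\tau\ge1-\frac1\tau .
\]
Therefore
\[
\Gamma(\delta^\dagger;\theta,\Sigma)\ge(1-23\sqrt\eta\,)\max(E[T_1],E[T_2]).
\]
Here $E[T_2]$ is the gain of $\dJS$. Jensen's inequality, Lemma~\ref{basic}(iii)
and Lemma~\ref{arith} give
\[
E[T_1]\ge\frac{\tilde\gamma^2}{\sum_kD_ku_k(1+\lambda/k)}
\ge\frac{(1-64\eta)\gamma}{1+16\lambda/n}.
\]
As $64\eta\le2\sqrt\eta$ and $25\sqrt\eta<1$, the theorem follows.
\end{proof}

\section{Numerical study}\label{num}

The bounds in Theorem~\ref{opt} are explicit, so no simulation is needed to
compare them. Table~\ref{tab} evaluates them for the six pairs $(p,n)$ simulated
by Ch\'etelat and Wells and for two larger pairs.

\begin{table}[h]
\centering
\begin{tabular}{rrccc}
\hline
$p$&$n$&Upper bound on $\mathcal G(\dJS)$&$\mathcal G(\dH)=\gamma_{n-2}$
&Upper bound $\gamma_n$ on $\mathcal G^*$\\
\hline
10&5&0.38&0.52&1.28\\
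10&9&1.75&2.60&5.31\\
20&10&0.62&1.41&2.18\\
20&19&4.25&7.62&11.93\\
50&25&0.82&4.10&4.88\\
50&49&11.75&25.10&32.98\\
200&100&0.95&17.56&18.34\\
2000&1000&1.00&179.1&179.9\\
\hline
\end{tabular}
\caption{Gain at $\theta=0$ guaranteed over all covariance matrices.}
\label{tab}
\end{table}

Along $p=2n$, the guarantee of $\dJS$ stays below one. That of $\dH$ grows
linearly and, in these examples, is within one unit of the best possible value.
The table concerns the worst covariance only. At $\theta=0$ and $\Sigma=I$, the
gain of $\dJS$ is $(n-2)(p-n+1)/(p-n+3)$, which exceeds that of $\dH$ in every
row. Theorem~\ref{hybrid} removes this trade-off in large problems. Its constants
have not been optimized, and it does not apply at the sizes in the table.

\section{Comments}\label{comments}

The estimator $\dH$ depends on the chosen projections, but the bounds
(\ref{Hgain}) do not. One can replace $P_k$ by $OP_kO'$ and average the resulting
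estimators over a Haar distributed orthogonal matrix $O$. By convexity, this
gives an orthogonally equivariant minimax estimator whose gain is still at least
$\gamma_{n-2}/(1+16\lambda/n)$. Any fixed target other than the origin is handled
by translation.

Ch\'etelat and Wells observed that their estimator changes $X$ only within the
column space of $S$. Lemma~\ref{range} shows that every estimator with bounded
risk must do so. In particular, when $p>n$, a rule that multiplies $X$ by a
data-dependent scalar has unbounded risk unless that scalar equals one almost
everywhere. What can be improved is the direction of shrinkage inside the column
space. The statistic $X'S^+X$ uses all $n$ degrees of freedom and can be very
large when $\Sigma$ is nearly of rank $n$. By contrast, the law of $F_k$ at
$\theta=0$ does not depend on $\Sigma$ when $P_k$ is nonrandom.

Some questions remain. For fixed $n$ and $p$ we have located $\mathcal G^*$ only
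between $\gamma_{n-2}$ and $\gamma_n$. By (\ref{Hgain}), $\dH$ remains
asymptotically optimal over the sets $\lambda\le\lambda_n$ with $\lambda_n=o(n)$,
but we do not know the optimal constant when $\lambda_n$ is of order $n$.
Finally, Theorem~\ref{hybrid} compares $\delta^\dagger$ with $\dJS$ up to a factor
$1-o(1)$. We do not know whether an estimator with an asymptotically optimal
guarantee can dominate $\dJS$ exactly.

\begin{thebibliography}{99}\small

\bibitem{} Baranchik, A. J. (1970). A family of minimax estimators of the mean of
a multivariate normal distribution. \emph{Ann. Math. Statist.} \textbf{41}
642--645.

\bibitem{} Berger, J., Bock, M. E., Brown, L. D., Casella, G. and Gleser, L.
(1977). Minimax estimation of a normal mean vector for arbitrary quadratic loss
and unknown covariance matrix. \emph{Ann. Statist.} \textbf{5} 763--771.

\bibitem{} Bhattacharya, P. K. (1966). Estimating the mean of a multivariate
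normal population with general quadratic loss function. \emph{Ann. Math.
Statist.} \textbf{37} 1819--1824.

\bibitem{} Bodnar, T., Okhrin, O. and Parolya, N. (2019). Optimal shrinkage
estimator for high-dimensional mean vector. \emph{J. Multivariate Anal.}
\textbf{170} 63--79.

\bibitem{} Bondar, J. V. and Milnes, P. (1981). Amenability: A survey for
statistical applications of Hunt--Stein and related conditions on groups.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} 103--128.

\bibitem{} Ch\'etelat, D. and Wells, M. T. (2012). Improved multivariate normal
mean estimation with unknown covariance when $p$ is greater than $n$.
\emph{Ann. Statist.} \textbf{40} 3137--3160.

\bibitem{} Foroushani, A. A. and Nkurunziza, S. (2023a). A note on improved
multivariate normal mean estimation with unknown covariance when $p$ is greater
than $n$. arXiv:2311.13140.

\bibitem{} Foroushani, A. A. and Nkurunziza, S. (2023b). Improved Gaussian mean
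matrix estimators in high-dimensional data. arXiv:2311.14263.

\bibitem{} Fourdrinier, D., Strawderman, W. E. and Wells, M. T. (2003). Robust
shrinkage estimation for elliptically symmetric distributions with unknown
covariance matrix. \emph{J. Multivariate Anal.} \textbf{85} 24--39.

\bibitem{} George, E. I. (1986). Minimax multiple shrinkage estimation.
\emph{Ann. Statist.} \textbf{14} 188--205.

\bibitem{} Gleser, L. J. (1986). Minimax estimators of a normal mean vector for
arbitrary quadratic loss and unknown covariance matrix. \emph{Ann. Statist.}
\textbf{14} 1625--1633.

\bibitem{} Haff, L. R. (1979). An identity for the Wishart distribution with
applications. \emph{J. Multivariate Anal.} \textbf{9} 531--544.

\bibitem{} James, W. and Stein, C. (1961). Estimation with quadratic loss.
\emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.} \textbf{1} 361--379.

\bibitem{} Kiefer, J. (1957). Invariance, minimax sequential estimation, and
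continuous time processes. \emph{Ann. Math. Statist.} \textbf{28} 573--601.

\bibitem{} Konno, Y. (2009). Shrinkage estimators for large covariance matrices
in multivariate real and complex normal distributions under an invariant
quadratic loss. \emph{J. Multivariate Anal.} \textbf{100} 2237--2253.

\bibitem{} Leung, G. and Barron, A. R. (2006). Information theory and mixing
least-squares regressions. \emph{IEEE Trans. Inform. Theory} \textbf{52}
3396--3410.

\bibitem{} Lopes, M. E., Jacob, L. and Wainwright, M. J. (2011). A more powerful
two-sample test in high dimensions using random projection. \emph{Adv. Neural
Inf. Process. Syst.} \textbf{24}.

\bibitem{} Marzetta, T. L., Tucci, G. H. and Simon, S. H. (2011). A random
matrix-theoretic approach to handling singular covariance estimates.
\emph{IEEE Trans. Inform. Theory} \textbf{57} 6256--6271.

\bibitem{} Muirhead, R. J. (1982). \emph{Aspects of Multivariate Statistical
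Theory}. Wiley, New York.

\bibitem{} Reiter, H. (1968). \emph{Classical Harmonic Analysis and Locally
Compact Groups}. Clarendon Press, Oxford.

\bibitem{} Stein, C. (1956). Inadmissibility of the usual estimator for the mean
of a multivariate normal distribution. \emph{Proc. Third Berkeley Symp. Math.
Statist. Probab.} \textbf{1} 197--206.

\bibitem{} Stein, C. (1981). Estimation of the mean of a multivariate normal
distribution. \emph{Ann. Statist.} \textbf{9} 1135--1151.

\bibitem{} Tsukuma, H. (2016). Estimation of a high-dimensional covariance matrix
with the Stein loss. \emph{J. Multivariate Anal.} \textbf{148} 1--17.

\bibitem{} Tsukuma, H. and Kubokawa, T. (2015). A unified approach to estimating
a normal mean matrix in high and low dimensions. \emph{J. Multivariate Anal.}
\textbf{139} 312--328.

\bibitem{} Wang, C., Tong, T., Cao, L. and Miao, B. (2014). Non-parametric
shrinkage mean estimation for quadratic loss functions with unknown covariance
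matrices. \emph{J. Multivariate Anal.} \textbf{125} 222--232.

\end{thebibliography}
\end{document}
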